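\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed,bm}
\newcommand{\ah}{\hat\alpha}
\newcommand{\GG}{\langle g_s^2GG\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{$F$-wave and higher heavy-light mesons in HQET sum rules with radiative corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the heavy quark effective theory sum rules for heavy-light mesons of arbitrary orbital angular momentum. They include three terms missing from earlier studies of high spins: the ${\cal O}(\alpha_s)$ correction, the $\alpha_s\langle\bar qq\rangle$ term, and the perturbative chromomagnetic term. We also obtain the anomalous dimensions of the currents and the gluon condensate coefficients for all spins. For the $F$-wave doublets the radiative correction is about $60$--$75\%$ of the leading spectral density. The $0.24$ GeV gap previously found between these doublets comes mostly from a kinetic coefficient that contradicts free-quark kinematics. Taking $D_{s3}^*(2860)$ as the reference level, we estimate $3.31\pm0.15$ GeV for the $4^+$ $\bar cs$ meson and, less reliably, $3.07\pm0.21$ GeV for the $3^+$ member of the $(2^+,3^+)$ doublet. The Wilson coefficients are exact at the stated orders. The masses rest on additional sum rule assumptions.
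\end{abstract}

\maketitle

\section{Introduction}

The observed charmed-strange mesons now include $D$-wave states, among them the spin-three $D_{s3}^*(2860)$~\cite{LHCb,PDG}. The next orbital level consists of the $F$-wave doublets $(2^+,3^+)$ and $(3^+,4^+)$. Quark models place them at $3.14$--$3.30$ GeV~\cite{Song,Ebert,DiPierro}, and states up to spin four have been studied on the lattice~\cite{Lattice}.

Within QCD sum rules~\cite{SVZ} and heavy quark effective theory (HQET), currents of any spin were constructed by Dai {\it et al.}~\cite{Dai1}. Their correlators have been computed one at a time: for $P$ waves in Refs.~\cite{Dai1,Dai2}, for $D$ waves in Ref.~\cite{ZhouD}, and for $F$ waves by Zhou, Chen, Geng, Liu and Zhu~\cite{ZhouF}. The last work is the closest to ours. It found $(3.45\pm0.25,\,3.50\pm0.26)$ GeV for $(2^+,3^+)$ and $(3.20\pm0.22,\,3.26\pm0.23)$ GeV for $(3^+,4^+)$.

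These calculations omit radiative corrections. For currents without derivatives the ${\cal O}(\alpha_s)$ term is large~\cite{BG,BBBD,Neubert92}, and the series has been extended to four loops~\cite{CG}. The perturbative chromomagnetic term is known for the ground state~\cite{BB}. Its absence for excited states was named in Ref.~\cite{Dai2} as a reason to distrust the spin splittings. To our knowledge, neither term has been computed for HQET currents with light angular momentum above $1/2$.

Here we compute both for every spin, together with the leading condensate terms. We collect all the derivative currents into one Wilson line with two complex null segments. This adapts the light-ray technique used for twist-two operators~\cite{Balitsky,Manashov} to a static source, and it makes every diagram integrable by hand.

Section~\ref{sec:lo} treats the static limit and Sec.~\ref{sec:nlo} the $1/m_Q$ terms. Section~\ref{sec:num} gives the mass estimates and their limitations.

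\section{The Sum Rules in the $m_Q\to\infty$ Limit}
\label{sec:lo}

We label a doublet by $(\ell,\eta)$ and write $n=\ell+1$. Its light angular momentum is $j=\ell+\frac12$. Its orbital angular momentum is $\ell$ for $\eta=+1$ and $\ell+1$ for $\eta=-1$. The member of spin $\ell+1$ is created by~\cite{Dai1}
\begin{equation}
J^{\dagger\alpha_0\cdots\alpha_\ell}=\frac{(-i)^\ell}{\sqrt2}\,\bar h_v\Gamma_\eta\,
{\cal S}\big[\gamma_t^{\alpha_0}D_t^{\alpha_1}\cdots D_t^{\alpha_\ell}\big]q ,
\qquad \Gamma_+=1,\quad\Gamma_-=\gamma_5 .
\label{current}
\end{equation}
Here $t$ means transverse to $v$, and ${\cal S}$ takes the symmetric traceless part. The doublet $(3^+,4^+)$ is $(3,+)$, with the same current as in Ref.~\cite{ZhouF}. The doublet $(2^+,3^+)$ is $(2,-)$. For it, Ref.~\cite{ZhouF} used a current with an additional $\slashed D_t$.

We use the minimal currents (\ref{current}) because they renormalize multiplicatively. A spatial derivative adds one unit of dimension and at most one unit of spin. A time derivative, a mass, a field strength or a quark pair adds more dimension than spin. Spatial derivatives of $h_v$ are not generated, since a static quark does not move. Hence no other operator is available for mixing.

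We work in the Euclidean rest frame, with unit time vector $e$ and a static antiquark. The coupling is absorbed in the field, so $D=\partial-iA$ and $F=g_sG$. Choose spatial null vectors $a\propto(1,-i,0)$ and $b\propto(1,i,0)$, and a unit spinor $\chi$ with
\begin{equation}
\gamma_4\chi=\eta\chi,\qquad\gamma_1\gamma_2\chi=i\chi,\qquad\mbox{so that}\qquad
\slashed b\chi=0,\quad\chi^\dagger\slashed a=0 .
\label{chi}
\end{equation}
The highest-weight component of the current contains $\chi^\dagger(a\cdot D)^\ell q$, which needs no symmetrization or trace subtraction. Since $e^{a\cdot D}$ is parallel transport, all correlators are generated by
\begin{equation}
\cC(\tau,s)=\frac1{N_c}{\rm tr}_c\,\chi^\dagger\big\langle U\,q(x)\bar q(y)\big\rangle\gamma_4\chi ,
\qquad x=\tau e+a,\quad y=b .
\end{equation}
Here $U$ is the path-ordered $\exp(-i\int_\Gamma A)$ along $\Gamma:\ y\to0\to\tau e\to x$. We call the first and last segments links. By rotational invariance, $\cC$ depends on $a$ and $b$ only through $s=2a\cdot b$. We put $u=s/\tau^2$ and $X=x-y$, so $X^2=\tau^2(1-u)$. In the normalization of Refs.~\cite{Dai1,ZhouF}, the Borel-transformed correlator is
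\begin{equation}
\Pi(T)=f^2e^{-2\bar\Lambda/T}+\cdots=2^{\ell+1}N_c\,(\ell!)^2\,[s^\ell]\,\cC(\tau,s),\qquad\tau=2/T ,
\end{equation}
where $[s^\ell]$ extracts a Taylor coefficient.

The projected free propagator at momentum $\bm p$ is $(E+\eta m)e^{-E\tau}/2E$. For a unit null polarization $\epsilon$, the angular average of $|\epsilon\cdot\hat{\bm p}|^{2\ell}$ is $\ell!/(2\ell+1)!!$. With $\omega=2E$, this gives
\begin{equation}
\Pi_{\rm free}=N_\ell\int_{2m}^\infty d\omega\,e^{-\omega/T}(\omega^2-4m^2)^{\ell+1/2}(\omega+2\eta m),
\qquad N_\ell=\frac{3\,\ell!}{4^{\ell+2}(2\ell+1)!!\,\pi^2}.
\end{equation}
Its massless limit is $\Pi_0=N_\ell\,(2n)!\,T^{2n+1}$, which corresponds to $\cC_0=1/[2\pi^2\tau^3(1-u)^2]$.

Let $\ah=C_F\alpha_s/4\pi$, $L_\tau=2\ln(\mu\tau e^{\gamma_E}/2)$ and $H_n=\sum_{i=1}^n1/i$. Our main result, in the $\overline{\rm MS}$ scheme, is
\begin{equation}
\boxed{\;\Pi=\Pi_{\rm free}+\Pi_0\left[\ah\,(k_nL_\tau+c_n)
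-\eta\,\frac{\pi\alpha_s}{9}\,\frac{2\ell+1}{\ell^2(\ell+1)}\,\langle\bar qq\rangle\tau^3
-\frac{\GG\tau^4}{768}\right]\;}
\label{main}
\end{equation}
with
\begin{equation}
k_n=5+\frac2n-4H_n,\qquad
c_n=2H_n^2-\Big(3+\frac2n\Big)H_n+11+\frac{4\pi^2}3 .
\label{kc}
\end{equation}
The currents obey $d\ln J/d\ln\mu=\ah k_n$. The radiative term holds for $\ell\ge0$ and the condensate terms for $\ell\ge1$. We omit terms of order $\alpha_sm$, corrections to the two condensate coefficients, and operators of dimension five or more. Quark-bilinear condensates enter at tree level only from dimension $2\ell+3$. We now derive the three terms in turn.

\medskip\noindent{\it Radiative correction.} We use Feynman gauge in $d=4-2\varepsilon$ dimensions, with $\lambda=1-\varepsilon$ and
\begin{equation}
\Delta(x)=\frac{\Gamma(\lambda)}{4\pi^{\lambda+1}(x^2)^\lambda},\qquad S=-\slashed\partial\Delta,\qquad
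g_s^2C_F\,\tau^2\Delta(\tau e)=4\ah\,(1+\varepsilon L_\tau+\cdots).
\end{equation}
The correction to $\langle Uq\bar q\rangle$ is the sum of the light-quark self-energy and
\begin{equation}
-\frac{g_s^2C_F}2\,S(X)\int_\Gamma\!\int_\Gamma dz\cdot dz'\,\Delta(z-z')
+g_s^2C_F\int_\Gamma dz_\mu\int d^dw\,S(x-w)\gamma_\mu S(w-y)\Delta(w-z).
\label{diagrams}
\end{equation}
For each diagram, let $\ah r$ be its coefficient of $s^\ell$ divided by that of the $d$-dimensional tree term, which is proportional to $(1-u)^{-2+\varepsilon}$. We abbreviate $\cE=1/\varepsilon+L_\tau$, $H=H_n$ and $H^{(2)}=\sum_{i=1}^ni^{-2}$, and drop terms that vanish as $\varepsilon\to0$.

(i) {\it Both ends of the gluon on the Wilson line.} The links are null and orthogonal to $e$. Their self-energies and their exchanges with the heavy segment therefore vanish. The heavy self-energy gives
\begin{equation}
r_1=-4(1+\varepsilon L_\tau)\int_0^1dt\,(1-t)\,t^{-2+2\varepsilon}=2\cE+4 .
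\end{equation}
Exchange between the links multiplies the tree term by $2\ah u\int_0^1\!\int_0^1d\alpha\,d\beta/(1-\alpha\beta u)=2\ah\,{\rm Li}_2(u)$. Thus
\begin{equation}
r_2=\frac2n\sum_{i=1}^n\frac{n-i}{i^2}=2H^{(2)}-\frac{2H}n .
\end{equation}

(ii) {\it Light-quark self-energy.} The massless bubble $g_s^2C_F\Delta^2$ has Fourier transform $\ah(1/\varepsilon+2)(\mu^2/p^2)^\varepsilon$. Its convolution with $S$ is
\begin{equation}
M(X)\equiv g_s^2C_F(\Delta^2*S)(X)=\ah\,(\cE+1)(1-u)^\varepsilon S(X).
\label{M}
\end{equation}
The factor $(1-u)^\varepsilon$ multiplies the coefficient of $u^\ell$ by $(2-2\varepsilon)_\ell/(2-\varepsilon)_\ell=1-\varepsilon(H-1)$. So $M$ has relative coefficient $\ah(\cE+2-H)$. Since $S\Delta=-\frac12\slashed\partial\Delta^2$, the self-energy diagram equals $-(1-\varepsilon)M$, and
\begin{equation}
r_3=-\cE+H-1 .
\end{equation}

(iii) {\it Exchange between the light quark and a link.} Put $z=x-\alpha a$ with $0\le\alpha\le1$. Because $(x-z)^2=0$, a Feynman parameter $t$ combines the two adjacent denominators into $(x_t-w)^2$, where $x_t=x-t\alpha a$. Equation~(\ref{chi}) gives $\chi^\dagger(\slashed x-\slashed w)\slashed a=2a\cdot(x_t-w)\chi^\dagger$. Hence
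\begin{equation}
\chi^\dagger S(x-w)\slashed a\,\Delta(w-z)=-\frac{2\Gamma(2\lambda)}{\Gamma(\lambda)^2}
\int_0^1dt\,t^{\lambda-1}(1-t)^\lambda\,(a\cdot\partial)\Delta^2(x_t-w)\,\chi^\dagger .
\end{equation}
The $w$ integral is again Eq.~(\ref{M}). On the term $u^\ell$, the derivative and the shift $x\to x_t$ produce $\ell(1-t\alpha)^{\ell-1}$. Its $\alpha$ integral is $\sum_{i=0}^{\ell-1}(1-t)^i$. The $t$ integral is then
\begin{equation}
I=\sum_{i=2}^nB(1-\varepsilon,i-\varepsilon)=\sum_{i=2}^n\frac{1+\varepsilon(H_i+1/i)}i
=H-1+\frac\varepsilon2\big(H^2+3H^{(2)}-4\big).
\end{equation}
The two links contribute equally, and $\Gamma(2\lambda)/\Gamma(\lambda)^2=1-2\varepsilon+\cdots$. Together they give
\begin{equation}
r_4=-4(1-2\varepsilon)(\cE+2-H)\,I=-4(H-1)\cE+2H^2-4H-6H^{(2)}+8 .
\end{equation}

(iv) {\it Exchange between the light and heavy quarks.} Let $\varrho=|\bm w|$, and let $R_0,R_1$ be the distances from $w$ to $0$ and to $\tau e$. By Eq.~(\ref{chi}) the Dirac numerator is $w_4(\tau-w_4)+\varrho^2$. Expand the denominators $(R_1^2-2a\cdot w)^{\lambda+1}$ and $(R_0^2-2b\cdot w)^{\lambda+1}$, and average over the direction of $\bm w$ with
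\begin{equation}
\big\langle(2a\cdot w)^\ell(2b\cdot w)^\ell\big\rangle=\frac{\ell!\,\varrho^{2\ell}s^\ell}{(\lambda+\frac12)_\ell}.
\end{equation}
Now use the base angles $\theta_0,\theta_1$ of the triangle $(0,\tau e,w)$ as variables, with $\theta=\theta_0+\theta_1$:
\begin{equation}
R_{0,1}=\frac{\tau\sin\theta_{1,0}}{\sin\theta},\qquad
\varrho=\frac{R_0R_1\sin\theta}\tau,\qquad
dw_4\,d\varrho=\frac{R_0R_1}{\sin\theta}\,d\theta_0\,d\theta_1 .
\end{equation}
The numerator becomes $R_0R_1\cos(\theta_0-\theta_1)$. The heavy segment gives $\int_0^\tau dt\,[(w-te)^2]^{-\lambda}=\varrho^{1-2\lambda}\Psi$, where $\Psi=\int_{\theta_0}^{\pi-\theta_1}d\phi\,\sin^{-2\varepsilon}\phi$. Define $W_p=\int_0^\pi\sin^{2p}\theta\,d\theta=\sqrt\pi\,\Gamma(p+\frac12)/\Gamma(p+1)$. Collecting the factors,
\begin{equation}
r_5=\frac{4(1+\varepsilon L_\tau)}{W_{n-\varepsilon}}\int_0^\pi d\theta\,\sin^{2n-4\varepsilon}\theta
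\int_0^\theta d\theta_0\,(\sin\theta_0\sin\theta_1)^{2\varepsilon}
\big[2+\cot\theta\,(\cot\theta_0+\cot\theta_1)\big]\Psi .
\end{equation}
The two cotangent terms are equal by symmetry. In the first, $\sin^{2\varepsilon}\theta_1\,\Psi$ is independent of $\theta_0$ at $\varepsilon=0$. It may therefore be replaced by its value at $\theta_0=0$, with an ${\cal O}(\varepsilon)$ error. The inner integral becomes
\begin{equation}
2\theta(\pi-\theta)+\frac1\varepsilon\cot\theta\,\sin^{4\varepsilon}\theta\int_0^{\pi-\theta}d\phi\,\sin^{-2\varepsilon}\phi .
\end{equation}
Integrated by parts in $\theta$, the second term gives $W_{n-\varepsilon}/(2n\varepsilon)$. For the first we need $\int_0^\pi\theta(\pi-\theta)\sin^{2n}\theta\,d\theta=W_n(\pi^2/6+H^{(2)}/2)$. This follows by induction from $(\sin^{2n}\theta)''=2n(2n-1)\sin^{2n-2}\theta-4n^2\sin^{2n}\theta$. Therefore
\begin{equation}
r_5=\frac2n\,\cE+\frac{4\pi^2}3+4H^{(2)} .
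\end{equation}
In the sum $H^{(2)}$ cancels, and $r_1+\cdots+r_5=k_n\cE+c_n$. Subtracting the pole gives Eq.~(\ref{kc}).

\medskip\noindent{\it Quark condensate.} Replace one light propagator in the same diagrams by the constant $\sigma=-\langle\bar qq\rangle/12$. For $\ell\ge1$, only terms that depend on both $a$ and $b$ contribute. This removes the tree term, the heavy self-energy, the heavy-light exchange, and insertions on the outer legs of the light self-energy. Each light-link term either depends on one null vector only, or vanishes by Eq.~(\ref{chi}).

Two terms remain. The link-link exchange is $2\ah\sigma\,{\rm Li}_2(u)$. The insertion inside the light self-energy is $4g_s^2C_F\sigma/p^4$, whose Fourier transform is $-4\ah\sigma\ln X^2$ up to a constant. Thus
\begin{equation}
[u^\ell]\,\cC_{\bar qq}=\eta\,\ah\,\sigma\Big(\frac2{\ell^2}+\frac4\ell\Big).
\end{equation}
Division by $[u^\ell]\cC_0=n/(2\pi^2\tau^3)$ gives the term in Eq.~(\ref{main}).

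\medskip\noindent{\it Gluon condensate.} At dimension four the field may be taken constant. It may also be taken Abelian, because two fields commute under the color trace. We use
\begin{equation}
\frac1{N_c}\langle{\rm tr}_cF_{\mu\nu}F_{\rho\sigma}\rangle=\cG\,(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}),\qquad\cG=\frac{\GG}{72}.
\end{equation}
The fixed-point-gauge propagator~\cite{NSVZ} then gives
\begin{equation}
U\,S(x,y)=e^{i\Phi}\left[\frac{\slashed X}{2\pi^2X^4}-\frac{iX_\rho\gamma_{\rho\mu\nu}F_{\mu\nu}}{16\pi^2X^2}+S_2\right].
\label{prop}
\end{equation}
Here $\gamma_{\rho\mu\nu}$ is totally antisymmetric, and $\Phi$ is $\int A$ along the straight line from $y$ to $x$ minus $\int_\Gamma A$. The vacuum average of the second-order term $S_2$ has no part singular at $X=0$~\cite{NSVZ}. It is at most linear in $X$ and does not contribute here.

For use in Sec.~\ref{sec:nlo}, let the heavy line jump by a spatial vector $\xi$, through a straight link, at time $t_1$. Then $x=\tau e+\xi+a$. Put $t_2=\tau-t_1$, $\delta=t_1-t_2$ and $a_\pm=a\pm b$, so that $a_\pm^2=\pm s$ and $a_+\cdot a_-=0$. A segment from $z$ to $z'$ contributes $\frac12F(z,z')\equiv\frac12F_{\mu\nu}z_\mu z'_\nu$ to $\int A$. Summing over segments,
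\begin{equation}
2\Phi=F(a_+,Y)+\delta\,F(\xi,e),\qquad Y=\tau e+\xi+\tfrac12a_- ,
\label{flux}
\end{equation}
and therefore
\begin{equation}
4\langle\Phi^2\rangle=\cG\big[sY^2-(a_+\cdot\xi)^2+2\tau\delta\,a_+\cdot\xi+\delta^2\xi^2\big].
\end{equation}
Let $Z=X^2=\tau^2-s+2a_-\cdot\xi+\xi^2$. By Eq.~(\ref{chi}), the product of $i\Phi$ with the second term in Eq.~(\ref{prop}) projects to $-\cG(\tau s+2\delta\,a_+\cdot\xi)/(32\pi^2Z)$. Hence
\begin{equation}
\cC(\xi)=\frac{\tau}{2\pi^2Z^2}\Big(1-\frac\cG8\,{\cal N}\Big),\qquad
{\cal N}=sY^2+\frac{sZ}2-(a_+\cdot\xi)^2+\delta^2\xi^2+\Big(2\tau+\frac Z\tau\Big)\delta\,a_+\cdot\xi .
\label{Cxi}
\end{equation}
At $\xi=0$ we have ${\cal N}={\cal N}_0\equiv\frac34(\tau^4-Z^2)$. The $Z^2$ part contributes only to $\ell=0$. Every other coefficient is multiplied by $1-3\cG\tau^4/32=1-\GG\tau^4/768$. This completes the derivation of Eq.~(\ref{main}).

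\medskip\noindent{\it Checks and $F$-wave sum rules.} The spectral density follows from the substitutions
\begin{equation}
\Pi_0\to N_\ell\,\omega^{2n},\qquad L_\tau\to2\ln\frac\mu\omega+2H_{2n},\qquad
\tau^p\to\frac{(2n)!}{(2n-p)!}\Big(\frac2\omega\Big)^p .
\label{rule}
\end{equation}
Equation~(\ref{main}) reproduces three independent sets of published results.
\begin{enumerate}
\item For $\ell=0$, the correction is $1+\frac{\alpha_s}\pi\big(\frac{17}3+\frac{4\pi^2}9+2\ln\frac\mu\omega\big)$, as in Refs.~\cite{BG,BBBD}.
\item For $\ell=1$, $k_2=0$. This is the spin-$3/2$ eigenvalue $\gamma_0^{\rm hl}+\gamma_0^a=0$ of the dimension-four mixing matrix in Ref.~\cite{Neubert94}.
\item The gluon terms for $\ell=1$ and $2$ are $-\langle\alpha_sGG\rangle T/32\pi$ and $-3\langle\alpha_sGG\rangle T^3/32\pi$, as in Refs.~\cite{Dai2,ZhouD}.
\end{enumerate}
The $F$-wave sum rules are $f^2e^{-2\bar\Lambda/T}=\int_{2m_s}^{\omega_c}\rho\,e^{-\omega/T}d\omega$. Through order $m_s^2$,
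\begin{align}
\rho_{7/2}&=\frac{3\omega^8}{17920\pi^2}\bigg[1+\frac{2m_s}\omega-\frac{14m_s^2}{\omega^2}
+\frac{\alpha_s}{3\pi}\Big(\frac{4\pi^2}3-\frac{7591}{2520}+\frac{17}3\ln\frac\omega\mu\Big)
-\frac{1568\pi\alpha_s\langle\bar ss\rangle}{27\omega^3}-\frac{35\GG}{\omega^4}\bigg],\\
\rho_{5/2}&=\frac{\omega^6}{640\pi^2}\bigg[1-\frac{2m_s}\omega-\frac{10m_s^2}{\omega^2}
+\frac{\alpha_s}{3\pi}\Big(\frac{4\pi^2}3+\frac{17}6+\frac{10}3\ln\frac\omega\mu\Big)
+\frac{400\pi\alpha_s\langle\bar ss\rangle}{9\omega^3}-\frac{15\GG}{2\omega^4}\bigg].
\end{align}
The free terms of $\rho_{7/2}$ agree with Ref.~\cite{ZhouF}. Its gluon coefficient is $-18/(3072\pi^2)$, where that paper has $-19/(3072\pi^2)$. At $\omega=2.8$ GeV, $\mu=1.3$ GeV and $\alpha_s=0.38$, the radiative terms are about $0.6$ and $0.75$ of the leading ones.

\section{The Sum Rules at Order $1/m_Q$}
\label{sec:nlo}

The spin-$(\ell+1)$ state is shifted by $(\mu_\pi^2+C_{mag}\beta)/2m_Q$. Here $\mu_\pi^2$ is the expectation value of $-\bm D^2$ on the heavy line, and $\beta$ is that of $F_{12}$ in the light state with $j_z=j$. In the notation of Ref.~\cite{ZhouF}, $K=-2\mu_\pi^2$ and $\Sigma=\beta/j$. The splitting within the doublet is $nC_{mag}\Sigma/m_Q$.

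Let $\Pi_{\rm kin}$ and $\Pi_{\rm mag}$ be the correlators with these operators inserted at time $t_1$. For $m=0$ and every $\ell$, their lowest-order perturbative and gluon condensate terms are
\begin{align}
\frac{\Pi_{\rm kin}}{\Pi_0}&=\frac{(2\ell+3)(2\ell+4)}{\tau^2}-\frac\cG{16}\Big[\ell(6\ell+5)\tau^2-12(t_1-t_2)^2\Big],
\label{kin}\\
\frac{\Pi_{\rm mag}}{\Pi_0}&=\frac{4\ah\,\tau^2}{t_1^2t_2^2}+\frac{\cG\tau^2}4 .
\label{mag}
\end{align}
The second ratio does not depend on $\ell$.

\medskip\noindent{\it Kinetic term.} The jump in Eq.~(\ref{Cxi}) is an insertion of $e^{\xi\cdot D}$, so we need $-\nabla_\xi^2\cC$ at $\xi=0$. At that point
\begin{equation}
\nabla Z^{-2}=-\frac{4a_-}{Z^3},\qquad-\nabla^2Z^{-2}=\frac{24s}{Z^4}+\frac{12}{Z^3},\qquad
a_-\cdot\nabla{\cal N}=-2s^2,\qquad\nabla^2{\cal N}=7s+6\delta^2 .
\end{equation}
Set $\tau=1$. The coefficient of $s^\ell$ in $-\nabla^2Z^{-2}$ is $n(2\ell+3)(2\ell+4)$. For the condensate term,
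\begin{equation}
[s^\ell]\Big(-\nabla^2\frac{\cal N}{Z^2}\Big)
=[s^\ell]\Big\{{\cal N}_0\Big(\frac{24s}{Z^4}+\frac{12}{Z^3}\Big)-\frac{16s^2}{Z^3}-\frac{7s+6\delta^2}{Z^2}\Big\}
=\frac n2\big[\ell(6\ell+5)-12\delta^2\big].
\end{equation}
Division by $[s^\ell]Z^{-2}=n$ gives Eq.~(\ref{kin}).

\medskip\noindent{\it Chromomagnetic term.} By Eq.~(\ref{flux}), $i\Phi$ contains $sF_{12}/4$. The second term in Eq.~(\ref{prop}) projects to $X^2F_{12}/4$ times the first. Their sum is $\tau^2F_{12}/4$, which gives the condensate term in Eq.~(\ref{mag}).

In the perturbative term, $F_{12}(t_1e)$ has no contraction with the heavy segment. Its contractions with the links are proportional to $a\wedge a$ or $b\wedge b$ and vanish. The contraction with the light quark is
\begin{equation}
ig_s^2C_F\int d^4w\,\frac{\chi^\dagger S(x-w)(w_1\gamma_2-w_2\gamma_1)S(w-y)\gamma_4\chi}{2\pi^2(w-t_1e)^4}.
\end{equation}
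By Eq.~(\ref{chi}), the Dirac numerator is $-i\tau w_\perp^2$, where $w_\perp^2=w_1^2+w_2^2$. Since $(2a\cdot w)(2b\cdot w)=sw_\perp^2$, the coefficient of $s^\ell$ is
\begin{equation}
\frac{g_s^2C_F\,n^2\tau}{(2\pi^2)^3}\int d^4w\,\frac{w_\perp^{2n}}{(w-t_1e)^4\,(R_0^2R_1^2)^{n+1}} .
\end{equation}
The measure $d^4w\,w_\perp^{2n}$ may be replaced by $n!\,\pi^{-n}d^{2n+4}w$. The three exponents $2$, $n+1$, $n+1$ then add up to the dimension, so the star-triangle identity~\cite{DPP} applies. The integral equals $\pi^2/(n\tau^{2n}t_1^2t_2^2)$. Division by $[s^\ell]\cC_0=n/(2\pi^2\tau^{2n+1})$ gives Eq.~(\ref{mag}).

For $\ell=0$, both terms of Eq.~(\ref{mag}) equal the double Laplace transforms of the densities of Ball and Braun~\cite{BB}. For $\ell=1$ and $2$, the condensate term contributes $\langle\alpha_sGG\rangle T^3/72\pi$ and $\langle\alpha_sGG\rangle T^5/40\pi$ to the $\Sigma$ sum rule, as in Refs.~\cite{Dai2,ZhouD}.

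\medskip\noindent{\it $F$-wave sum rules.} Set $t_1=t_2$ and apply Eq.~(\ref{rule}), with $\omega$ the mean of the two dispersion variables. The densities for $f^2Ke^{-2\bar\Lambda/T}$ and $f^2\Sigma e^{-2\bar\Lambda/T}$ are
\begin{align}
\rho^K_{7/2}&=\frac{3\omega^{10}}{17920\pi^2}\Big[-\frac12+\frac{161\GG}{6\omega^4}\Big],&
\rho^\Sigma_{7/2}&=\frac{3\omega^{10}}{17920\pi^2}\Big[\frac{16\ah}{315}+\frac{2\GG}{9\omega^4}\Big],\\
\rho^K_{5/2}&=\frac{\omega^8}{640\pi^2}\Big[-\frac12+\frac{85\GG}{12\omega^4}\Big],&
\rho^\Sigma_{5/2}&=\frac{\omega^8}{640\pi^2}\Big[\frac{4\ah}{35}+\frac{\GG}{6\omega^4}\Big].
\end{align}
The condensate coefficient in $\rho^\Sigma_{7/2}$ is $1/(26880\pi^2)$, so the $26800$ of Ref.~\cite{ZhouF} appears to be a misprint. At $\omega=2.8$ GeV and with the condensate used there, the new perturbative term is almost three times the condensate term.

Our kinetic condensate coefficient for $j=7/2$ is $276/(61440\pi^2)$, against $211/(61440\pi^2)$ in Ref.~\cite{ZhouF}. It also differs from the published values for $\ell\le2$~\cite{BB,Dai2,ZhouD}, which conflict with one another. For $\ell=0$ and $t_1=t_2$, Ref.~\cite{BB} corresponds to $\frac34\cG\tau^2$ and Ref.~\cite{Dai2} to $\frac3{16}\cG\tau^2$, whereas Eq.~(\ref{kin}) gives zero. The equation of motion provides a test. The heavy-quark momentum changes at the rate $F_{4i}$, so at fixed $\tau$ one must have $\partial_{t_1}^2\Pi_{\rm kin}/\Pi_0=2\sum_i\langle F_{4i}^2\rangle=6\cG$. Equation~(\ref{kin}) satisfies this, and a function of $\tau$ alone does not.

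\section{Numerical Results and Discussions}
\label{sec:num}

We first revisit the $(2^+,3^+)$ masses of Ref.~\cite{ZhouF}. In the free massless theory, the heavy quark recoils against a light quark of momentum $\omega/2$. Hence $\rho^K/\rho=-\omega^2/2$ for any local current, including the one used there. The $j=7/2$ sum rules of that paper obey this identity, but the $j=5/2$ sum rules give $-35\omega^2/54$. The excess factor $35/27=1.30$ matches the ratio $1.31$ of the two kinetic energies found there, $0.78$ and $0.59$ GeV. It accounts for about $0.18$ GeV of the $0.24$ GeV gap between the doublets. Moreover, the central solution has $2\bar\Lambda_{5/2}=2.84$ GeV, above its threshold $\omega_c=2.8$ GeV. A positive spectral function supported below the threshold cannot give this.

We now estimate the masses. Unlike Secs.~\ref{sec:lo} and \ref{sec:nlo}, this step assumes single-pole dominance and that the truncated expansion is adequate. We take
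\begin{equation}
\kappa\equiv\GG^{1/4}=0.75\pm0.08\ {\rm GeV},\quad\ah=0.04,\quad m_s=0.11\ {\rm GeV},\quad
\langle\bar ss\rangle=-0.0125\ {\rm GeV}^3,
\end{equation}
with $m_c=1.275$ GeV and $C_{mag}=1$. The range of $\kappa$ spans $\langle\frac{\alpha_s}\pi GG\rangle=0.005$--$0.012$ GeV$^4$, the two values considered in Ref.~\cite{ZhouF}.

Since the current renormalizes multiplicatively, we factor the radiative correction out:
\begin{equation}
\Pi\propto\tau^{-\nu}\Big[1-\frac{\kappa^4\tau^4}{768}+\cdots\Big],\qquad\nu=2\ell+3-2\ah k_n .
\end{equation}
The constant $c_n$ then affects $f$ but not $\bar\Lambda$. Applying the correction to the perturbative term alone would roughly amount to $\kappa\to0.89\kappa$, the lower end of our range.

A single pole requires $\bar\Lambda$ to be independent of $T$. We impose this in two opposite limits. In each we start from $\nu=2\ell+3$ with the gluon term, and add the other terms to first order. The kinetic operator is included in the two-point function, as in Ref.~\cite{Neubert92b}, by integrating Eq.~(\ref{kin}) over $t_1$:
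\begin{equation}
\frac{\delta\Pi}{\Pi_0}=-\frac1{2m_Q}\Big[\frac{\nu(\nu+1)}\tau-\frac{(3\ell+4)(2\ell-1)}{16}\,\cG\tau^3\Big].
\label{int}
\end{equation}
The corresponding integral of Eq.~(\ref{mag}) diverges at its ends, so we take $\beta$ from the ratio $\Pi_{\rm mag}/\Pi$ at $t_1=t_2$.

\medskip\noindent{\it (A) No continuum subtraction, $\omega_c\to\infty$.} Following Bell and Bertlmann~\cite{Bell}, we expand $-d\ln\Pi/d\tau=\nu/\tau+\kappa^4\tau^3/192$ and take its minimum:
\begin{equation}
\tau_0=\frac{(64\nu)^{1/4}}\kappa,\qquad\bar\Lambda=\frac{\sqrt2}3\,\nu^{3/4}\kappa .
\end{equation}
The gluon term is one quarter of this value. The other terms are evaluated at $\tau_0$. In particular, $\mu_\pi^2=(2\ell-1)\sqrt\nu\,\kappa^2/24$ and, keeping the two terms of Eq.~(\ref{mag}), $\beta=(8\ah/\sqrt\nu+\sqrt\nu/36)\kappa^2$.

\medskip\noindent{\it (B) Finite energy sum rules~\cite{BLR}, $T\to\infty$.} With $E_c=\omega_c/2$ and $z=\omega/\omega_c$, the density is proportional to $z^{\nu-1}(1-\zeta z^{-4})$, where
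\begin{equation}
\zeta=\frac{(\nu-1)(\nu-2)(\nu-3)(\nu-4)\,\kappa^4}{768E_c^4}.
\end{equation}
Its moments are $M_k=1/(\nu+k)-\zeta/(\nu+k-4)$. A single pole requires $M_0M_2=M_1^2$, and then $\bar\Lambda=rE_c$ with $r=M_1/M_0$. The roots with $M_0>0$ are
\begin{align}
\nu=7:&\quad252\zeta^2-188\zeta+15=0,&\zeta&=0.09085,&E_c&=1.507\kappa,&\bar\Lambda&=1.369\kappa,\nonumber\\
\nu=9:&\quad55\zeta^2-50\zeta+7=0,&\zeta&=0.17287,&E_c&=1.886\kappa,&\bar\Lambda&=1.754\kappa .
\end{align}
Both poles lie below threshold, and $d\bar\Lambda/d\nu\simeq0.19\kappa$. Adding $\epsilon z^{\nu-1+p}$ to the density and solving again gives $\delta\bar\Lambda/\bar\Lambda=\epsilon w_p$, where
\begin{equation}
w_p=\frac{U_p}{M_1}-\frac{V_p}{V_{-4}}\Big(\frac{U_{-4}}{M_1}+\frac1{4\zeta}\Big),\qquad
\{U_p,V_p\}=\int_0^1dz\,z^{\nu-1+p}\,\{z-r,\ (z-r)^2\}.
\end{equation}
The quark condensate, mass and kinetic terms need $(w_{-3},w_{-1},w_1)$. These equal $-(1.294,\,0.404,\,0.1614)$ for $\nu=7$ and $-(0.862,\,0.363,\,0.1768)$ for $\nu=9$.

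\begin{table}[h]
\caption{Contributions to $m-m_c$ for the spin-$(\ell+1)$ state, in MeV. The $\ell=2$ columns describe $D_{s3}^*(2860)$ for $\eta=+1$ and the $F$-wave $3^+$ state with $j=5/2$ for $\eta=-1$.}
\label{tab}
\begin{tabular}{lrrrr}
\hline\hline
&\quad A, $\ell=2$&\quad A, $\ell=3$&\quad B, $\ell=2$&\quad B, $\ell=3$\\
\hline
Free term and $\GG$&1522&1837&1027&1316\\
Anomalous dimension&22&35&19&33\\
$m_s$&$-18\eta$&$-14\eta$&$-40\eta$&$-37\eta$\\
$\alpha_s\langle\bar ss\rangle$&$-77\eta$&$-41\eta$&$-76\eta$&$-43\eta$\\
Kinetic&73&138&231&348\\
Chromomagnetic&43&42&41&49\\
\hline
Total for $\eta=+1$&1565&1997&1202&1666\\
\hline\hline
\end{tabular}
\end{table}

The results are in Table~\ref{tab}. The absolute energies from A and B differ by about $0.35$ GeV, but the spacings nearly agree. The $4^+$ state lies $432$ MeV (A) or $464$ MeV (B) above the $3^-$ state. The $3^+$ state with $j=5/2$ lies $190$ or $232$ MeV above it. We therefore add the mean spacings to the measured $3^-$ mass, $2.860$ GeV~\cite{LHCb}, which also removes the additive dependence on $m_c$:
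\begin{equation}
m(4^+)=3.31\pm0.15\ {\rm GeV},\qquad m(3^+,\,j=\tfrac52)=3.07\pm0.21\ {\rm GeV}.
\label{masses}
\end{equation}
The first error combines four pieces in quadrature. They are $47$ MeV from $\kappa$, $16$ MeV from the choice of A or B, $106$ MeV for omitted chirality-odd terms (the whole $\eta$-dependent shift at $\ell=2$), and $91$ MeV for higher orders in $1/m_c$ (the whole kinetic difference). The second spacing comes entirely from chirality-odd terms, whose tree-level part of dimension seven is unknown, so we assign it a $100\%$ error.

These errors are assignments and not bounds. Three further limitations should be kept in mind.
\begin{enumerate}
\item The kinetic term depends on how it is extracted. The ratio at $t_1=t_2$, which is favored in Ref.~\cite{BB}, would raise $m(4^+)$ by $0.28$ GeV (A) or $0.09$ GeV (B). We chose Eq.~(\ref{int}) because it treats the static and $1/m_Q$ energies by one prescription. It raises $\mu_\pi^2$ by $0.17$--$0.30$ GeV$^2$ from $D$ to $F$ waves, close to the step of about $0.2$ GeV$^2$ inferred from the measured $S$- and $P$-wave masses~\cite{LLSW}. The other choice gives $0.5$--$0.9$ GeV$^2$.
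\item The $P$ wave is not a clean test, because its chirality-odd terms are large. The even terms alone give $0.41$ GeV (A) for the $D_{s3}^*$--$D_{s2}^*$ spacing, against the measured $0.29$ GeV~\cite{PDG}, and the odd terms increase the difference. Our $4^+$ mass may thus be high, as the quark models also suggest.
\item Table~\ref{tab} puts the lower member of each $F$-wave doublet about $0.10$ GeV below the upper one. For $\ell=1$, method A gives $0.12$ GeV, against the measured $0.034$ GeV~\cite{PDG}. We therefore do not claim improved numerical values for the splittings.
\end{enumerate}

In summary, Eqs.~(\ref{main}), (\ref{kin}) and (\ref{mag}) give the HQET sum rules for every orbital excitation, with the static two-point function at next-to-leading order. They supply the terms missing from the $F$-wave analysis of Ref.~\cite{ZhouF} and correct several of its coefficients. They are consistent with its $4^+$ mass, but do not support a $(2^+,3^+)$ doublet near $3.5$ GeV. The masses in Eq.~(\ref{masses}) do not compete in precision with lattice QCD. Sharpening them requires the higher chirality-odd condensates and the ${\cal O}(\alpha_s)$ correction to the gluon condensate coefficient.

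\end{document}
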